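\documentclass[preprint,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\begin{document}

\title{Brown and $1/f$ noise in a deterministic sand pile fed from a funnel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a deterministic sand pile poured from a funnel have shown a brown ($1/f^2$) signal. Exact derivations of $1/f$ noise in piles that conserve sand have relied on confinement to a narrow strip. In this study both laws are proved, with their amplitudes, for an unconfined pile in every dimension $d\ge2$. The model is the directed abelian sandpile of depth $L$, fed at its apex. In three dimensions the mass has a brown spectrum for $f\gg(\ln L)/L$. For $\ln L\ll\ln(1/f)\ll L$ the spectrum is $2\pi L^2/(9\sqrt3\,f)$. This value is an asymptotic lower bound in every octave and is attained in all but a vanishing fraction of octaves, also along a typical single trajectory. In dimension $d$ the $1/f$ law carries a factor $[\ln(1/f)]^{(d-3)/2}$. The proof identifies the spectrum with the histogram of an explicit random field and shows that this field has finitely many sources.
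\end{abstract}

\maketitle

\section{Introduction}

Slowly driven systems often fluctuate on a wide range of time scales, even when their microscopic rules contain only one. The sand pile is the standard illustration. Bak, Tang and Wiesenfeld \cite{btw} proposed its self-organized critical state as an explanation of $1/f$ noise, but closer analyses of their automaton gave $1/f^2$ \cite{jcf,kk}. Poortinga, Wesseling and Ritsema \cite{pwr} later simulated a deterministic three-dimensional pile, poured from a funnel, with the discrete element method. They reported brown noise in the horizontal kinetic energy and a flatter signal in the vertical direction.

Simulations and scaling arguments have also found other spectral exponents, both within and between avalanches, and intermediate $1/f$ ranges \cite{laz,ss,cy}. A $1/f$ range that is exponentially wide in the system size has been obtained in two ways. De Los Rios and Zhang \cite{dz} gave up conservation of sand. Maslov, Tang and Zhang \cite{mtz} kept conservation and confined the pile to a narrow strip, and Yadav, Ramaswamy and Dhar \cite{yrd} solved the randomly fed strip of width two exactly. The simulations of Ref.~\cite{mtz} showed the $1/f$ range shrinking as the strip was widened. We know of no proof of $1/f$ noise for a conservative pile that spreads freely in two or more dimensions.

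This paper gives such a proof. From the setting of Ref.~\cite{pwr} we keep the direction of gravity, conservation, determinism and feeding at one point. We replace the contact forces by the toppling rule of Dhar and Ramaswamy \cite{dr}. The aim is to show that brown noise is only the high-frequency part of the spectrum of this pile, and that an exponentially wide $1/f$ range lies below it.

\section{Materials and Methods}

Fix $d\ge2$ and write $|x|=x_1+\dots+x_d$ for the layer of $x\in\Z^d$. The pile occupies the pyramid $\Lambda=\{x\in\N^d:|x|<L\}$ with apex $0$. Stable heights are $h(x)\in\{0,\dots,d-1\}$. A site with at least $d$ grains topples and sends one grain to each $x+e_i$. Grains that reach layer $L$ leave the pile. In each time step one grain is added at the apex and the pile relaxes. We call the sites $x-e_i$ the parents of $x$.

If $x$ receives $N_t(x)$ grains and topples $u_t(x)$ times in the first $t$ steps, then
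\begin{equation}
N_t(x)=t\delta_{x,0}+\sum_iu_t(x-e_i),\qquad
u_t(x)=\Big\lfloor\frac{h_0(x)+N_t(x)}d\Big\rfloor ,
\label{rule}
\end{equation}
and $h_t(x)=h_0(x)+N_t(x)\bmod d$. Since $N_t(x)$ depends only on the layers above $x$, each step is a bijection. Independent uniform heights are therefore stationary, and we draw $h_0=h$ from this law. There is no other randomness. Put $\tilde h=h-(d-1)/2$ and $v=\E\tilde h(x)^2=(d^2-1)/12$.

The signals studied are
\begin{equation}
Y_t=\sum_{x\in\Lambda}\varphi_x\,\tilde h_t(x),\qquad \varphi_x=\varphi(|x|/L),
\end{equation}
where $\varphi$ is a fixed continuous function on $[0,1]$, not identically zero. The mass corresponds to $\varphi=1$, and the potential energy divided by $L$ to $\varphi(s)=1-s$. Each trajectory is periodic, so $Y_t=\sum_\nu\hat Y_\nu e^{2\pi i\nu t}$ with $\nu\in(-\frac12,\frac12]$. The power in a frequency band $B$ and its ensemble mean are
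\begin{equation}
\mu^h(B)=\sum_{|\nu|\in B}|\hat Y_\nu|^2,\qquad \mu(B)=\E\,\mu^h(B).
\end{equation}
Thus $\E Y_0Y_t=\int\cos(2\pi\nu t)\,\mu(d\nu)$. Statements about a spectral density $S(f)$ refer to these band powers.

Let $p(x)=d^{-|x|}|x|!/(x_1!\cdots x_d!)$ on $\N^d$, and $p=0$ elsewhere. For $x\ne0$, $p(x)$ is the mean of $p$ over the parents of $x$. The local limit theorem gives
\begin{equation}
g_k:=\sum_{|x|=k}p(x)^2\sim d^{d/2}(4\pi k)^{-(d-1)/2},
\label{gk}
\end{equation}
so $p$ is square summable only for $d\ge4$. Its differences are always square summable, because
\begin{equation}
\sum_{x\ne0}\frac1d\sum_i\big(p(x-e_i)-p(x)\big)^2=\sum_{k\ge0}(g_k-g_{k+1})=1.
\label{tele}
\end{equation}
The height $h(x)$ is uniform and independent of $N_t(x)$. Hence Eq.~(\ref{rule}) gives
\begin{equation}
\E N_t(x)=t\,p(x),\qquad \E\big(h_t(x)-h_0(x)\big)^2=\E\,\psi(N_t(x)),
\label{psi}
\end{equation}
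where $\psi(n)=a(d-a)$ with $a=n\bmod d$.

The main tool is a random field $\xi:\N^d\to(-\frac12,\frac12]$, extended by zero to $\Z^d$. Let
\[
F(\theta)=\Big|\frac1d\sum_{a=0}^{d-1}e^{2\pi ia\theta}\Big|^2 .
\]
This function vanishes at the non-integer multiples of $1/d$, and $\sum_{j=0}^{d-1}F(\theta+j/d)=1$. Choose $\xi(0)\equiv j/d$ with probability $1/[4v\sin^2(\pi j/d)]$, for $1\le j<d$. Then proceed layer by layer. Independently at each site $y$, choose one of the $d$ solutions of
\begin{equation}
d\,\xi(y)\equiv\sum_i\xi(y-e_i)\pmod 1
\label{dual}
\end{equation}
with probability $F(\xi(y))$. We call $y$ a \emph{source} if the two sides of Eq.~(\ref{dual}) differ as real numbers. The law of $\xi$ does not depend on $L$.

\textbf{Lemma 1.} \emph{Heights at different sites are uncorrelated at all time lags. Moreover $\E\tilde h_0(x)\tilde h_t(x)=v\,\E\cos(2\pi t\xi(x))$, and}
\begin{equation}
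\mu(B)=v\sum_{x\in\Lambda}\varphi_x^2\,\Prob\big(|\xi(x)|\in B\big).
\label{rep}
\end{equation}

\emph{Proof.} Consider the functions $\zeta:\Lambda\to\mathbb R/\Z$ with $d\zeta(z)=\sum_i\zeta(z+e_i)$, where $\zeta=0$ on layer $L$. They form a group, and solving upward from the base shows that it has $d^{|\Lambda|}$ elements. The character $\chi_\zeta(h)=\exp(2\pi i\sum_z\zeta(z)h(z))$ is unchanged by topplings, so $\chi_\zeta(h_t)=e^{2\pi it\zeta(0)}\chi_\zeta(h_0)$.

Order the sites coordinatewise. At a maximal site $z$ of the support of $\zeta$, the value $\zeta(z)$ is a nonzero multiple of $1/d$. The average of $\chi_\zeta$ over $h(z)$ then vanishes. The characters are therefore an orthonormal basis. For the same reason, the coefficient of $\chi_\zeta$ in $\tilde h(x)$ vanishes unless $x$ is the only maximal site of the support. Different sites thus involve different characters.

When $x$ is the only maximal site, $\zeta(z)=\xi(x-z)$ for a solution of Eq.~(\ref{dual}) on the box $0\le y\le x$. The coefficient factorizes over sites, and its squared modulus is
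\begin{equation}
\frac1{4\sin^2\pi\xi(0)}\prod_{0\le y\le x,\ y\ne0}F(\xi(y)).
\label{weight}
\end{equation}
This is $v$ times the probability of that solution. Its frequency is $\zeta(0)=\xi(x)$. $\square$

The characters are the toppling invariants of Refs.~\cite{dhar,drsv}, and Ref.~\cite{hjl} describes them through their sources in a study of mixing times. The absence of cross-correlations was used for the strip in Ref.~\cite{yrd}. Treating squared Fourier coefficients as a probability law is the spectral sample of Ref.~\cite{gps}, and branch probabilities like $F$ are familiar from wavelet theory \cite{cr}.

\section{Results and Discussion}

Fix $b>1$. The frequency $f$ may depend on $L$, and all limits are taken as $L\to\infty$. Write $\ell=\ln(1/f)$ and
\begin{equation}
A(\ell)=\frac{v\,(2\pi)^{(d-1)/2}}{d^{d/2}\,\Gamma(\frac{d-1}2)}\;
L^{(d+1)/2}\,\ell^{(d-3)/2}\int_0^1\varphi(s)^2s^{(d-1)/2}ds .
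\end{equation}
The ratio
\[
R(\ell)=\frac{\mu([f,bf))}{A(\ell)\ln b}
\]
compares the true band power with that of the spectrum $S(f)=A/f$. Define $R^h$ in the same way from $\mu^h$.

\textbf{Theorem 1 ($1/f$ noise).} \emph{(a) If $\ln L\ll\ell\ll L$, then $\liminf R(\ell)\ge1$ and}
\begin{equation}
\frac1\ell\int_\ell^{2\ell}|R(s)-1|\,ds\to0.
\label{main}
\end{equation}
\emph{(b) In the same range, single trajectories satisfy $\E\,\ell^{-1}\int_\ell^{2\ell}|R^h(s)-1|\,ds\to0$.}

\emph{(c) In the wider range $(d/2+\epsilon)\ln L\le\ell\ll L$, with $\epsilon>0$ fixed, $\liminf R(\ell)>0$ and the mean of $R$ over $[\ell,2\ell]$ stays bounded.}

In three dimensions $A$ does not depend on the frequency. The spectra of the mass and of the potential energy are then
\begin{equation}
S_{\rm mass}(f)\simeq\frac{2\pi}{9\sqrt3}\,\frac{L^2}{f},\qquad
S_{\rm pot}(f)\simeq\frac{\pi}{27\sqrt3}\,\frac{L^4}{f}.
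\end{equation}
By part (c), this law holds up to constant factors as soon as $f\le L^{-3/2-\epsilon}$.

The proof needs three more lemmas. The first bounds the total power above a given frequency. For $|x|=k$, let $w=x-(k/d)(1,\dots,1)$ be the horizontal displacement from the axis. The sites of a layer form a lattice with cell volume $\sqrt d$. The number of them with $d\|w\|^2/(2k)\le\ell$ is therefore, for $1\ll\ell\ll k$, asymptotic to
\[
V_k(\ell)=\frac{(2\pi k\ell)^{(d-1)/2}}{d^{d/2}\,\Gamma(\frac{d+1}2)} .
\]
Note that $A(\ell)\sim v\sum_{k<L}\varphi(k/L)^2V_k'(\ell)$.

\textbf{Lemma 2.} \emph{If $1\ll\ell\ll L$, then $\mu([f,\frac12])\le(1+o(1))\int_0^\ell A(s)\,ds$.}

\emph{Proof.} Lemma 1, Eq.~(\ref{psi}) and $\psi(n)\le dn$ give $2v\,\E[1-\cos2\pi t\xi(x)]\le d\,t\,p(x)$. Average over $1\le t\le\lceil1/f\rceil$. When $|\xi(x)|\ge f$, the average of the cosine is at most $\frac12$. Hence
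\begin{equation}
\Prob(|\xi(x)|\ge f)\le C e^{\ell}p(x).
\label{markov}
\end{equation}
The layers $k<\sqrt{L\ell}$ contain $O((L\ell)^{d/2})=o(\ell A)$ sites. In a deeper layer, the ball $d\|w\|^2/(2k)\le(1+\epsilon)\ell$ contains $(1+o(1))V_k((1+\epsilon)\ell)$ sites. At all these sites we bound the probability by one.

Under $p$, the vector $w$ is a sum of $k$ independent bounded centred vectors, with variance $1/d$ in each horizontal direction. Chernoff's inequality gives $\Prob(\theta\cdot w\ge r)\le\exp[-(1-O(r/k))\,dr^2/(2k)]$ for each horizontal unit vector $\theta$ and $r\ll k$. Using a finite net of directions, the complement of the ball has $p$-mass at most $C_\epsilon e^{-\ell}$. By Eq.~(\ref{markov}) it contributes $O(1)$ per layer, which is $o(\ell A)$ in total. Insert these bounds in Eq.~(\ref{rep}) and let $\epsilon\to0$. $\square$

A matching lower bound must exclude cancellations between sources, which could make $\xi(x)$ far smaller than $p(x)$. The next lemma is the central step.

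\textbf{Lemma 3.} \emph{Almost surely $\xi$ has finitely many sources.}

\emph{Proof.} Take independent uniform heights on all of $\Z^d$, and put
\[
U(x)=\frac1d\sum_yp(x-y)\tilde h(y),\qquad\text{so that}\qquad d\,U(x)-\sum_iU(x-e_i)=\tilde h(x).
\]
For $d\ge4$ the series converges in $L^2$. For $d=2,3$ we use only the differences $U(x)-U(x')$, which converge by Eq.~(\ref{tele}). Let $\mathcal G$ be the $\sigma$-field generated by the fractional parts of the $U(x)$ if $d\ge4$, and of the differences if $d\le3$.

We first show that $\mathcal G$ determines $h$. Let $h,h'$ be conditionally independent copies given $\mathcal G$. Their joint law is translation invariant, and it suffices to prove $h=h'$.

\emph{Step 1: the next layer of $h$ is independent of the earlier layers of both copies.} Let $\mathcal F_k$ be generated by $h$ on the layers $\le k$. Define $\mathcal G_k\subset\mathcal F_k$ like $\mathcal G$, using only sites in these layers. For $|x|=k+1$,
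\[
d\,[U(x)-U(x-e_1)]=h(x)+I(x)+r(x),
\]
where $I(x)$ and $r(x)$ are the integer and fractional parts of $\sum_i[U(x-e_i)-U(x-e_1)]-(d-1)/2$. Here $I(x)$ is $\mathcal F_k$-measurable and $r(x)$ is $\mathcal G_k$-measurable. So $\mathcal G_{k+1}$ is generated by $\mathcal G_k$ and the digits $q(x)=h(x)+I(x)\bmod d$ of layer $k+1$.

By induction, the digits of all layers $>k$ are independent, uniform and independent of $\mathcal F_k$. The conditional law of the heights in layers $\le k$, given $\mathcal G$, therefore depends only on $\mathcal G_k$. It follows that the later digits are independent of the $\sigma$-field $\mathcal H_k$ generated by both $h$ and $h'$ on the layers $\le k$. Since $h=q-I\bmod d$, the heights $h(x)$ in layer $k+1$ are independent and uniform given $\mathcal H_k$.

\emph{Step 2: a variance identity.} The field $u=U-U'$ is integer valued. For $d\le3$ it is defined up to an additive integer, which plays no role. Let $\bar u(x)$ be its mean over the parents of $x$, and let $\kappa(x)$ be the fractional part of $\bar u(x)$. Then
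\[
\eta(x):=u(x)-\bar u(x)=\frac{h(x)-h'(x)}d,\qquad\text{so}\qquad u(x)=\Big\lfloor\bar u(x)+\frac{h(x)}d\Big\rfloor .
\]
By Step 1, given $\mathcal H_k$, the $\eta(x)$ of layer $k+1$ are independent and centred, with variances $\kappa(x)(1-\kappa(x))$. All the $\eta(x)$ are thus orthogonal, with common variance $\sigma^2=\E\,\kappa(1-\kappa)$. By the definition of $U$,
\begin{equation}
u(x)-u(x')=\sum_y\big[p(x-y)-p(x'-y)\big]\eta(y).
\label{diff}
\end{equation}
Together with Eq.~(\ref{tele}), this gives
\[
\E\,\frac1d\sum_i\big(u(x-e_i)-\bar u(x)\big)^2=\sigma^2=\E\,\kappa(1-\kappa).
\]
A list of integers whose mean has fractional part $\kappa$ has variance at least $\kappa(1-\kappa)$. Equality requires that its entries differ by at most one. Hence, almost surely, the values of $u$ at the parents of any site differ by at most one.

\emph{Step 3: $u$ varies by at most one on an entire layer.} Measure distance in a layer by $\frac12\sum_i|x_i-x_i'|$. Suppose the claim fails. Choose $x,x'$ in one layer, at the least possible distance $n$, such that $u(x)-u(x')\ge2$ has positive probability. Sites at distance one are parents of a common site, so $n\ge2$.

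Choose $i,j$ so that $x+e_i$ and $x'+e_j$ are at distance $n-1$. By Step 1, the event $\{h(x+e_i)=d-1,\ h(x'+e_j)=0\}$ has conditional probability $d^{-2}$. By Step 2,
\[
\bar u(x+e_i)\ge u(x)-\frac{d-1}d,\qquad \bar u(x'+e_j)\le u(x')+\frac{d-1}d .
\]
On that event, therefore, $u(x+e_i)\ge u(x)$ and $u(x'+e_j)\le u(x')$. This contradicts the choice of $n$.

\emph{Step 4: $h=h'$.} For $d\le3$, apply Eq.~(\ref{diff}) to two sites at distance $n$ in a layer. It gives $1\ge2\sigma^2\sum_{k<n}g_k$. The series diverges, so $\sigma=0$.

For $d\ge4$, the correlation $\E u(x)u(x')=\sigma^2\sum_yp(x-y)p(x'-y)$ tends to zero with the distance. Averages of $u$ over large subsets of a layer thus tend to zero in $L^2$. By Step 3, $u$ cannot take both signs on a layer. The expected modulus of such an average therefore equals $\E|u(x)|$, and so $u=0$. In both cases $h=h'$.

\emph{Step 5: return to $\xi$.} Consider the functions $\zeta(y)=d^{-1}\sum_zn(z)p(y-z)$, where $n:\Z^d\to\Z$ has finite support and, if $d\le3$, zero sum. The variables $X_\zeta=\exp(2\pi i\sum_y\zeta(y)\tilde h(-y))$ form a countable group that generates $\mathcal G$. By Step 4 their span is dense in $L^2$.

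At a minimal site where $\zeta\notin\Z$ we have $F(\zeta)=0$. As in Lemma 1, two of these variables are therefore orthogonal unless their exponents agree modulo one, and in that case they are proportional. Likewise $X_\zeta$ is orthogonal to $\tilde h(0)$ unless $\zeta(0)\notin\Z$ and $\zeta$ is integer valued outside $\N^d$. For such $\zeta$ the squared coefficient is the product (\ref{weight}) extended over $\N^d$, which equals $v\,\Prob(\xi\equiv\zeta\bmod1)$.

By Parseval's identity these probabilities, taken over distinct classes modulo one, sum to one. So almost surely $\xi\equiv\zeta$ for some such $\zeta$. Since $\zeta\to0$ at infinity, $\xi=\zeta$ outside a finite set. Hence $\xi$ has finitely many sources. $\square$

Steps 1--4 show that a coding of heights by phases is almost everywhere one-to-one. Codings of this kind were studied for sandpiles by Schmidt and Verbitskiy \cite{sv}, and for square summable kernels by Hayes \cite{hayes}. Lind and Schmidt \cite{ls} and Li and Liu \cite{ll} proved injectivity, also by examining the integer difference of two preimages, for rules that lose sand at every toppling. The variance identity of Step 2 takes the place of that loss.

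The last lemma locates the sites that oscillate in a given band. They lie on the flanks of the pile.

\textbf{Lemma 4.} \emph{For each realization of $\xi$ with finitely many sources there is an integer $m\ge0$ with the following property. If $1\ll\ell\ll L$ and $1-(d-1+m)\ln L/(2\ell)\to\beta>0$, then}
\[
\liminf\frac{v}{A(\ell)\ln b}\sum_{x\in\Lambda}\varphi_x^2\,\mathbf 1\{f\le|\xi(x)|<bf\}\ \ge\ \beta^{(d-3)/2}.
\]

\emph{Proof.} Suppose there are no sources beyond layer $K$. Let $T_ip(x)=p(x-e_i)$ and $\bar T=d^{-1}\sum_iT_i$. For $|x|\ge K$ we have $\xi(x)=Q(T)p(x)$, where $Q(T)=\sum_{|z|=K}\xi(z)T^z$. This polynomial is nonzero, because $d^K\xi(Ke_1)\equiv\xi(0)\not\equiv0$.

Rewrite $Q$ in the variables $\bar T$ and $T_i-\bar T$, $i<d$. Since $\bar Tp=p$ away from the origin,
\[
\xi(x)=\sum_{|\alpha|\le K}a_\alpha\prod_{i<d}(T_i-\bar T)^{\alpha_i}p(x),
\]
with coefficients that are not all zero. Let $m$ be the least $|\alpha|$ with $a_\alpha\ne0$, and let $H(\tau)=\sum_{|\alpha|=m}a_\alpha\tau^\alpha$. Put $k=|x|$ and $\tau=d\,w/k$. We claim that
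\begin{equation}
\xi(x)=p(x)\big[H(\tau)+o(\|\tau\|^m)\big]\qquad\text{as }\|\tau\|\to0,\quad k\|\tau\|^2\to\infty .
\label{far}
\end{equation}

To see this, draw $j=|\alpha|$ balls without replacement from an urn with $x_i$ balls of colour $i$. The colours $c_1,\dots,c_j$ appear with probability $d^{-j}T_{c_1}\cdots T_{c_j}p(x)/p(x)$. Therefore
\[
\frac1{p(x)}\prod_{n=1}^j(T_{i_n}-\bar T)\,p(x)=\E\prod_{n=1}^j\big(d\,\mathbf 1\{c_n=i_n\}-1\big).
\]
The $n$th factor on the right has mean $\tau_{i_n}$. Expand the sum over distinct balls by inclusion--exclusion over the partitions of $\{1,\dots,j\}$. The partition into singletons gives $k^j\tau^\alpha$. A partition with $r\ge2$ indices in larger blocks gives $O(k^{r/2}(k\|\tau\|)^{j-r})=o(k^j\|\tau\|^j)$. Dividing by $k(k-1)\cdots(k-j+1)$ proves Eq.~(\ref{far}).

Now take $\epsilon L\le k<L$ and $w=\rho\theta$, with $\rho$ of order $\sqrt{L\ell}$ and $\theta$ a horizontal unit vector with $|H(\theta)|\ge\epsilon$. Stirling's formula and Eq.~(\ref{far}) give, uniformly, $-\ln|\xi(x)|=\Psi_k(w)+o(1)$, where
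\[
\Psi_k(w)=\frac kd\sum_{i=1}^d(1+\tau_i)\ln(1+\tau_i)+\frac{d-1}2\ln(2\pi k)-\frac d2\ln d-\ln|H(\tau)| .
\]
In this region
\[
\Psi_k=\frac{d\rho^2}{2k}+(1-\beta)\ell+o(\ell),\qquad
\frac{\partial\Psi_k}{\partial\rho}\sim\frac{d\rho}k,\qquad \nabla\Psi_k=o(1).
\]
The shell $\ell-\ln b+\epsilon\le\Psi_k\le\ell-\epsilon$ thus has radius $\rho_k\sim(2k\beta\ell/d)^{1/2}$ and thickness asymptotic to $(\ln b-2\epsilon)k/(d\rho_k)$.

Because $\nabla\Psi_k=o(1)$, every site whose lattice cell meets the shell has $f\le|\xi(x)|<bf$. The number of these sites is at least the volume of the shell divided by $\sqrt d$, which is
\[
(1+o(1))\,\gamma_\epsilon\,(\ln b-2\epsilon)\,V_k'(\beta\ell).
\]
Here $\gamma_\epsilon$ is the fraction of directions with $|H(\theta)|\ge\epsilon$. It tends to one as $\epsilon\to0$, since $H$ is a nonzero homogeneous polynomial. Sum over $k$ and let $\epsilon\to0$. $\square$

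\emph{Proof of Theorem 1.} (a) When $\ell\gg\ln L$, we have $\beta=1$ for every $m$. Equation (\ref{rep}), Lemmas 3 and 4 and Fatou's lemma give $\liminf R\ge1$. This holds along every sequence in the range, so it holds uniformly on $[\epsilon\ell,2\ell]$. Fubini's theorem and Lemma 2 give
\begin{equation}
\int_{\epsilon\ell}^{2\ell}R(s)A(s)\,ds\le\mu([e^{-2\ell},\tfrac12])\le(1+o(1))\int_0^{2\ell}A(s)\,ds .
\label{fub}
\end{equation}
Since $|R-1|=(R-1)+2(1-R)_+$, it follows that
\[
\int_{\epsilon\ell}^{2\ell}|R-1|\,A\,ds\le\big(C\epsilon^{(d-1)/2}+o(1)\big)\,\ell A(\ell).
\]
On $[\ell,2\ell]$ the function $A$ is comparable to $A(\ell)$. Letting $\epsilon\to0$ proves Eq.~(\ref{main}).

(b) First consider any sequence of bands $B=[f,bf)$ in the range, along which $R\to1$. Split $B$ into $n$ bands of ratio $b^{1/n}$. By (a), each carries at least a fraction $1/n-o(1)$ of $\mu(B)$, and hence at most $1/n+o(1)$. As $n$ is arbitrary, the largest atom of $\mu$ in $B$ is $o(A)$.

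Only countably many fields have finitely many sources. Choose a finite set $\Xi$ of them with probability at least $1-\epsilon$. In the character expansion of $Y$, keep the terms $c_j\chi_j$ whose frequencies satisfy $|\nu_j|\in B$ and whose exponents have the form $\xi(x-\cdot)$ with $\xi\in\Xi$ and $x\in\Lambda$. Their power along the trajectory is
\[
Z=\sum_{j,j':\,\nu_j=\nu_{j'}}c_j\overline{c_{j'}}\,\chi_j\overline{\chi_{j'}} .
\]
Lemma 4 gives $\E Z\ge(1-\epsilon-o(1))A\ln b$. The discarded terms therefore have power $Z'$ in $B$ with $\E Z'\le(\epsilon+o(1))A\ln b$.

A nonconstant character has at most $C_\Xi$ representations as $\chi_j\overline{\chi_{j'}}$. Indeed, at a fixed maximal site $z$ of its support, its exponent is a nonzero multiple of $1/d$. One of the two factors must then have $|\xi(x-z)|\ge1/(2d)$. The fields in $\Xi$ tend to zero at infinity, so there are boundedly many choices for that factor, and it determines the other. Orthogonality and the Cauchy--Schwarz inequality now give
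\[
\operatorname{Var}Z\le C_\Xi\sum_{\nu_j=\nu_{j'}}|c_j|^2|c_{j'}|^2\le C_\Xi\,\mu(B)\max_{\nu\in B}\mu(\{\nu\})=o(A^2).
\]
Also $|\sqrt{\mu^h(B)}-\sqrt Z|\le\sqrt{Z'}$. Letting $\epsilon\to0$ shows that $R^h\to1$ in probability. Since $R^h\ge0$ and $\E R^h\to1$, we obtain $\E|R^h-1|\to0$.

By Eq.~(\ref{main}), $R\to1$ uniformly on $[\ell,2\ell]$ outside a set of length $o(\ell)$. Outside that set the preceding argument applies. On that set we use $\E|R^h-1|\le2+|R-1|$. Integration proves (b).

(c) Consider $\xi(y)=[p(y)-p(y-e_1)]/d$. It solves Eq.~(\ref{dual}) with $\xi(0)=1/d$, has two sources, and has $m=1$. For $y\ne0$ it satisfies $|\xi(y)|\le(d-1)/d^2<1/d$, so $F(\xi(y))\ge e^{-C\xi(y)^2}$. By Eq.~(\ref{tele}) this realization has positive probability. In the stated range $1-d\ln L/(2\ell)$ is bounded away from zero. Lemma 4, applied along subsequences, gives $\liminf R>0$. The bound on the mean follows from Eq.~(\ref{fub}), which uses only Lemma 2. $\square$

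At high frequencies the same pile is brown. Put $D=\E(Y_1-Y_0)^2$, and write $D_L$ for its value in the case of the mass.

\textbf{Theorem 2 (brown noise).} \emph{If $fD\to\infty$ and $bf\le\frac12$, then}
\begin{equation}
\mu([f,bf))\sim\int_f^{bf}\frac{D\,d\nu}{2\sin^2\pi\nu}.
\label{brown}
\end{equation}
\emph{The ratio $D/D_L$ tends to a positive constant, and}
\begin{equation}
D_L\sim4\sqrt{L/\pi}\quad(d=2),\qquad D_L\sim\frac{4\pi}{\sqrt3}\frac L{\ln L}\quad(d=3),\qquad D_L\sim\frac{d\,L}{\sum_kg_k}\quad(d\ge4).
\label{DL}
\end{equation}

\emph{Proof.} Lemma 1 and Eq.~(\ref{psi}) give $W(t):=\E(Y_t-Y_0)^2=\sum_x\varphi_x^2\,\E\psi(N_t(x))$. The function $\psi$ is subadditive. This is immediate when the two residues sum to at most $d$, and the other case follows from $\psi(-n)=\psi(n)$. By stationarity,
\[
\Delta_t(x):=t\,\E\psi(N_1(x))-\E\psi(N_t(x))\ge0 .
\]
Let $O_s$ be the number of grains that leave in step $s$. It is nonnegative with mean one, so $\operatorname{Cov}(O_s,O_{s'})\ge-1$. In $t$ steps the mass changes by $t-\sum_{s\le t}O_s$. Hence $\sum_x\Delta_t(x)=-\sum_{s\ne s'}\operatorname{Cov}(O_s,O_{s'})\le t^2$, and
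\begin{equation}
0\le tD-W(t)\le t^2\max\varphi^2 .
\label{defect}
\end{equation}

Let $\mu_*$ be the measure on $(0,\frac12]$ with the density in Eq.~(\ref{brown}). The integral of $2(1-\cos2\pi t\nu)$ is $W(t)$ under $\mu$ and $tD$ under $\mu_*$. Bound the indicator of the band above and below by smooth even periodic functions with transitions of width $\epsilon f$. Each has the form $\sum_{t\ge1}c_t(\cos2\pi t\nu-1)$, with $|c_t|\le C_\epsilon f\min(1,(ft)^{-4})$. By Eq.~(\ref{defect}), its integrals under $\mu$ and $\mu_*$ differ by $O(f^{-2})$. The band has $\mu_*$-measure of order $D/f\gg f^{-2}$. Letting $\epsilon\to0$ proves Eq.~(\ref{brown}).

Equation (\ref{DL}) is the mean-square flux calculation of Ref.~\cite{dr}, which we recall. The rounding errors $\eta=u_1-N_1/d$ are centred and orthogonal, with variances $\E\psi(N_1)/d^2$. They satisfy $u_1(x)=p(x)/d+\sum_yp(x-y)\eta(y)$. Since $u_1\in\{0,1\}$, summing $\E u_1^2=\E u_1$ over layer $k$ gives $d=g_k+\sum_{j\le k}(D_{j+1}-D_j)g_{k-j}$, with $D_0=0$. Therefore
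\[
\sum_j(D_{j+1}-D_j)z^j=\frac d{(1-z)\sum_kg_kz^k}-1 .
\]
The coefficients are nonnegative, so Eq.~(\ref{gk}) and Karamata's Tauberian theorem give Eq.~(\ref{DL}). In particular $D_{\lfloor sL\rfloor}/D_L\to s^a$, with $a=\frac12$ for $d=2$ and $a=1$ otherwise. Hence $D/D_L\to\int_0^1\varphi(s)^2\,as^{a-1}ds$. $\square$

Up to constants and signs, the outflow through the base is the time difference of the mass, and the energy released per avalanche is the time difference of the potential energy. Their spectra follow on multiplying by $4\sin^2\pi f$. In the range of Theorem 2 both are white (flat), while the mass and the potential energy are brown. The two colours thus coexist in one deterministic pile, as they did for the kinetic energy components in Ref.~\cite{pwr}.

The $1/f$ range comes from the geometry of the funnel. A site topples at rate $p(x)/d$, and this rate has a Gaussian profile across each layer. In three dimensions, each further factor of two in the rate adds a ring of the same area, so each octave receives the same power. Building $1/f$ noise from exponentially spread local rates is the mechanism of Refs.~\cite{dz,mtz}. Here the spread needs neither walls nor loss of sand. The range cannot extend beyond $\ln(1/f)$ of order $L$, because the total power is only $O(L^d)$.

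The results have some limits. They concern a lattice automaton, and they do not determine the kinetic energy spectrum of the contact model in Ref.~\cite{pwr}. The lower bound in Theorem 1 holds in every band, but the matching upper bound allows a vanishing fraction of exceptional bands. The exact amplitude is proved for time scales longer than any power of $L$, and at polynomial time scales part (c) gives only its order. The crossover between $f\approx1/D_L$ and $f\approx L^{-d/2}$ is not determined.

\section{Conclusion}

A deterministic, conservative sand pile fed at one point has a brown spectrum at high frequencies and a $1/f$ spectrum over an exponentially wide range of low frequencies. Both amplitudes were obtained in every dimension $d\ge2$, and the $1/f$ law has no logarithmic correction precisely in three dimensions. This carries the exact theory of $1/f$ noise from narrow strips to a freely spreading pile. It also shows that a brown signal in a short record is compatible with $1/f$ noise in the same pile at longer times.

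\end{document}
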